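\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\gdep{\operatorname{gdep}}
\newcommand\gr{\operatorname{gr}}
\newcommand\mult{\operatorname{mult}}
\newcommand\ord{\operatorname{ord}}
\newcommand\cO{{\mathcal O}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Factoring birational maps of $3$-folds]{Factoring birational maps of $3$-folds\\ without classifying them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
J.~A.~Chen proved that flips and divisorial contractions of terminal
$3$-folds are composed of flops, smooth blow-downs to curves, and
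contractions to points with minimal discrepancy and their inverses.
We give a short proof from the vanishing theorem and Riemann--Roch.
It needs neither the explicit classification of divisorial
contractions, nor that of extremal neighborhoods, nor the general
elephant theorems.
\end{abstract}
\maketitle

\section{Introduction}

The steps of the three-dimensional minimal model program are hard to
list, but they can all be assembled from three kinds of simple maps.

\begin{defn}
A birational map is \emph{factorizable} if it is a composition of maps
of the following kinds:
\begin{enumerate}
\item divisorial contractions to points with minimal discrepancy, and
their inverses;
\item blow-downs to a smooth curve contained in the smooth locus;
\item flops.
\end{enumerate}
\end{defn}

\begin{thm}[J.~A.~Chen \cite{Ch}]\label{main}
Every divisorial contraction $X\to W$ and every flip
$X\dashrightarrow X^+$ of a $\bQ$-factorial terminal $3$-fold is
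factorizable.
\end{thm}

\begin{rem}
\emph{Minimal discrepancy} means $1/r$ over a singular point of index
$r\ge1$, and $2$ over a smooth point. In the first case the
contraction is called a \emph{$w$-morphism}. Inverses of the maps in
(2) are not allowed.
\end{rem}

The original proof is spread over three papers. Chen and Hacon
\cite{CH} treat flips and contractions to curves, using Mori's
classification of extremal neighborhoods and Hayakawa's classification
of $w$-morphisms. Contractions to points of higher index are treated
in \cite{Pisa}, and those to Gorenstein points in \cite{Ch}. Both
papers go type by type through Kawakita's classification and use his
general elephant theorem. The later treatment of H.-K.~Chen \cite{HK}
also rests on \cite{CH} and on explicit lists of weighted blowups.

We keep the strategy of these papers. Given an extremal contraction
$f$, one takes a $w$-morphism $g$ and plays the $2$-ray game, to get a
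\emph{factoring diagram}
\begin{equation}\tag{$\ddagger$}
\begin{array}{ccccc}
Y&&\dashrightarrow&&Y^\sharp\\
{\scriptstyle g}\big\downarrow\phantom{\scriptstyle g}&&&&
\phantom{\scriptstyle g^\sharp}\big\downarrow{\scriptstyle g^\sharp}\\
X&\xrightarrow{\ f\ }&W&\xleftarrow{\ f^\sharp\ }&X^\sharp .
\end{array}
\end{equation}
Classification was needed to see that $-K_Y$ is nef over $W$, and that
the new maps are simpler than $f$. We replace it by three
observations.

First, \emph{any} $w$-morphism over a point of highest index works. A
curve on which $K_Y$ is positive would force the local sections of
some $-mK_X$ to vanish on it to a higher order than the vanishing
theorem permits (Lemma \ref{bad}). Second, if $f$ contracts $E$ to a
point $P$, then the ratio of the discrepancy of $E$ to
$\mult_E\mathfrak m_P$ drops until the discrepancy is minimal
(Proposition \ref{point}). Third, if one inducts on the generalized
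depth of \cite{HK}, then the required depth inequalities, and even the
finiteness of the depth, come out of the same induction. Blowups of
singular curves then need no separate treatment.

No weighted blowup is computed below. The only list of contractions
that remains is a small table of solutions of one Riemann--Roch
equation.

The tools are not new. The invariants $w_P$, the sheaves $\gr^k$ and
the Jacobian map of Section 3 come from Mori \cite[\S2]{Mo88}, who
also proved that an extremal curve has at most two non-Gorenstein
points. The use of Riemann--Roch and duality in Section 4, including
Table A, follows Kawakita \cite[\S2]{Kk}; we derive what we need. The
ratio above is modelled on the Sarkisov degree \cite{Co}.

\section{Notations and preliminaries}

Threefolds are complex, quasi-projective, $\bQ$-factorial and
terminal, except for targets of small contractions. Extremal
contractions are birational, have relative Picard number one, and are
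$K$-negative unless they are flopping. We write $K=K_X$, and $D_Y$,
$l_Y$ for proper transforms on $Y$. Besides the minimal model program
\cite{KM} and Reid's Riemann--Roch formula (recalled in Section 4), we
use the following standard facts.

\begin{itemize}
\item[(F1)] At a point of index $r$, the local class group of
$\bQ$-Cartier divisors is $\bZ/r$, generated by $K$ \cite[5.2]{Ka88}.
The sheaves $\cO_X(L)$ are Cohen--Macaulay \cite[5.25]{KM}.

\item[(F2)] Grade the index-one cover of a point of index $r\ge3$ so
that $\cO_X(-iK)$ has weight $i\in\bZ/r$. The cover is a hypersurface
$(\Phi=0)\subset\bC^4$. Either the coordinates have weights
$(c,-c,1,0)$ with $(c,r)=1$ and $\Phi$ is invariant, or $r=4$ and they
have weights $(1,-1,1,2)$. If $r\ge5$, then
$\Phi=x_1x_2+\Phi_0(x_3^r,x_4)$, where $\Phi_0=x_4$ is allowed
\cite{Mo85}.

\item[(F3)] A singular point of index $n$ is the center of a
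divisorial valuation of discrepancy $1/n$ \cite{Ka93,Ma}.

\item[(F4)] Let $f\colon X\to W$ be projective and birational, and let
$L$ be a $\bQ$-Cartier Weil divisor with $L-K$ nef on a fiber. Then
$R^if_*\cO_X(L)=0$ near the image of that fiber for $i>0$
\cite[1-2-5]{KMM}. This does not need $\bQ$-factoriality.

\item[(F5)] If an extremal contraction has fibers of dimension at most
one and $X$ is smooth along the exceptional locus, then it is a
blow-down to a smooth curve in the smooth locus \cite{Mo82,AW}.

\item[(F6)] The two sides of a flop have the same analytic
singularities \cite{Ko}.
\end{itemize}

Let $\gdep(X)\le\infty$ be the least length of a chain
$X_d\to\dots\to X_0=X$ of divisorial contractions to points with
minimal discrepancy such that $X_d$ is smooth. Such a contraction is
the blowup of an ideal supported at a point. So it can be transported
to any analytically isomorphic germ, and the result is $\bQ$-factorial
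because its exceptional divisor is prime and $\bQ$-Cartier. Thus
$\gdep(X)$ is a sum of analytic invariants of the singular points.
Hence flops preserve $\gdep$. Also, if $\gdep(X)<\infty$, then over
each singular point there is a $w$-morphism $Y\to X$ with
$\gdep(Y)=\gdep(X)-1$.

Throughout, $g\colon Y\to X$ denotes a $w$-morphism over a point $Q$
of index $r$, with exceptional divisor $F$. Thus $K_Y=g^*K+\frac1rF$.
Since Cartier divisors pull back to integral divisors,
\begin{equation}\label{class}
D\sim-iK\text{ near }Q\quad\Longleftrightarrow\quad
\mult_FD\equiv i/r \pmod{\bZ}.
\end{equation}

\begin{lem}[$2$-ray game]\label{game}
Let $f\colon X\to W$ be an extremal contraction whose exceptional
locus contains $Q$. Suppose that $-K_Y$ is nef over $W$, and is zero
on only finitely many curves contracted over $W$. Then there is a
diagram $(\ddagger)$ in which $Y\dashrightarrow Y^\sharp$ is composed
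of flops and flips and $g^\sharp$ is a divisorial contraction. If $f$
is small, then $X^\sharp=X^+$. Otherwise $f^\sharp$ is a divisorial
contraction of $F$ to the point $f(Q)$.
\end{lem}

\begin{proof}
Let $R$ be the extremal ray of $\overline{NE}(Y/W)$ not contracted by
$g$. It can be contracted, since $-K_Y$ is nef and big over $W$. If
$K_Y\cdot R=0$, then $R$ is small; flop it and run the minimal model
program over $W$. If $K_Y\cdot R<0$, run the program starting with
$R$. Minimal models are isomorphic in codimension one, and $F$ does
not appear on the minimal model $X^+$ or $W$. So we reach a first
divisorial contraction $g^\sharp\colon Y^\sharp\to X^\sharp$, and
$\rho(X^\sharp/W)=1$.

Suppose that $X^\sharp=X$ as models over $W$. A divisorial contraction
is determined by its target and its exceptional valuation, so
$g^\sharp=g$. Flips increase some discrepancies and no step decreases
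any, so no flip occurred. A flop is not an isomorphism, so no flop
occurred. Then $g^\sharp$ contracts $R$, which is absurd.

Hence $X^\sharp\neq X$. If $f$ is small, the only other small model of
relative Picard number one is $X^+$. If $f$ is divisorial, the
exceptional divisor that survives on $X^\sharp$ must be $F$.
\end{proof}

Let $l\subset X$ be an irreducible complete curve and $L$ a Weil
divisor. Filter $\cO_X(L)$ by the order of vanishing at the generic
point of $l$. The first two quotients $\gr^0L$ and $\gr^1L$ are
torsion-free sheaves on $l$ of ranks $1$ and $2$, and
$\gr^0\cO=\cO_l$. Suppose that $l\cong\bP^1$. For $P\in l$ put
\[
w_P(L)=\min\{(D\cdot l)_P : D\ge0,\ D\sim L\text{ near }P,\
l\not\subset D\}.
\]
This number is additive in $L$ modulo $\bZ$, and it is zero exactly
when $L$ is Cartier at $P$. Comparing a power of $\gr^0L$ with a
Cartier multiple of $L$ gives
\begin{equation}\label{deg}
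\deg\gr^0L=L\cdot l-\sum_Pw_P(L).
\end{equation}
In particular,
\begin{equation}\label{van}
H^1(\gr^0L)=0\quad\Longleftrightarrow\quad\sum_Pw_P(L)\le1+L\cdot l .
\end{equation}
If this holds for both $L$ and $-L$, then \emph{$L$ fails to be
Cartier at no more than two points of $l$}, because $w_P(L)+w_P(-L)$
is a positive integer at each such point.

\begin{lem}\label{bad}
Let $l\cong\bP^1$ pass through $Q$, with $\delta=-K\cdot l>0$. Suppose
that $X$ is Gorenstein along $l\setminus\{Q,Q'\}$, where $Q'\ne Q$ has
index $s$ and $1\le s\le r$. If $K_Y\cdot l_Y>0$, then $s\nmid r$ and
\[
w_Q(-mK)\ge1+m\delta\qquad
\text{for every multiple $m$ of $s$ with }0<m<r.
\]
The largest such $m$ exceeds $r/2$.
\end{lem}

\begin{proof}
The hypothesis says that $F\cdot l_Y>r\delta$. For an effective
divisor $D$ not containing $l$ we have
$(D\cdot l)_Q\ge(\mult_FD)\,F\cdot l_Y$.

As $l$ is smooth, some Cartier divisor $D$ has $(D\cdot l)_Q=1$. Hence
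$0<r\delta<1$. So $rK$ is not Cartier along $l$, that is, $s\nmid r$.

Taking $D\sim-mK$ and using \eqref{class}, we get $w_Q(-mK)>m\delta$.
These two numbers differ by an integer by \eqref{deg}, since $mK$ is
Cartier along $l\setminus\{Q\}$. Finally, the largest $m$ satisfies
$2m\ge m+s>r$.
\end{proof}

\section{Flips and divisorial contractions to curves}

The next proposition gives the diagram of \cite[Theorem 3.3]{CH}, and
also covers Gorenstein $X$.

\begin{prop}\label{curve}
Let $f\colon X\to W$ be an extremal contraction with fibers of
dimension at most one. Let $Q$ have the highest index among the
singular points of $X$ on the exceptional locus. Then every
$w$-morphism over $Q$ satisfies the hypotheses of Lemma \ref{game}.
\end{prop}

\begin{proof}
Only the finitely many contracted curves $l$ through $Q$ matter, and
we must show that $K_Y\cdot l_Y\le0$.

If $L-K$ is nef on the fiber, then every quotient of $\cO_X(L)$
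supported on $l$ has $H^1=0$, by (F4) and $R^2f_*=0$. So
$H^1(\gr^0L)=0$. If moreover $H^0(\gr^0L)=0$, then $H^1(\gr^1L)=0$.
Taking $L=0$ and $L=\pm K$, we see that $l\cong\bP^1$ and that $l$
carries at most two non-Gorenstein points.

Suppose that $K_Y\cdot l_Y>0$. We use the notation of Lemma \ref{bad},
with $m=ks$ the largest multiple of $s$ below $r$.

\smallskip\noindent{\bf Step 1.} \emph{We have $\delta=1/rs$.}

We claim that
\begin{equation}\label{two}
w_Q(iK)+w_{Q'}(i'K)<2-\delta\qquad\text{for all }i,i'.
\end{equation}
After an \'etale base change on $W$, general local divisors $D$ and
$D'$ computing the two terms become global divisors that meet the
fiber only at $Q$ and at $Q'$. In the same way, choose Cartier
divisors $M$ and $M'$ such that $M\cdot l=1$, $M'\cdot l=0$, and $M'$
is very positive on the other components of the fiber. Then
$L=D+D'-2M+M'$ has $\deg\gr^0L=-2$. Hence $(L-K)\cdot l<0$, which is
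\eqref{two}.

For $i=-m$, Lemma \ref{bad} gives $w_{Q'}(i'K)<1-(m+1)\delta$ for all
$i'$. Thus $w_{Q'}$ modulo $\bZ$ is injective on $\bZ/s$, and $w_{Q'}$
takes the values $0,\frac1s,\dots,\frac{s-1}s$. Therefore
$(m+1)\delta<1/s$. Now $rs\delta$ is a positive integer less than
$r/(m+1)<2$. We conclude that
\[
\delta=\frac1{rs},\qquad(r,s)=1,\qquad r\ge ks+2,\qquad s\ge3.
\]

\smallskip\noindent{\bf Step 2.} \emph{In the index-one covers, the
preimage of $l$ is smooth over $Q'$ and is an ordinary cusp over $Q$.}

By \eqref{deg}, $w_{Q'}(-rK)=1/s$. So the preimage of $l$ over $Q'$ is
a smooth branch, with a parameter $u$ of weight $r$.

Likewise $w_Q(-\gamma sK)\equiv\gamma/r$ modulo $\bZ$. So the preimage
$\tilde l$ over $Q$ is a single branch, on which functions of weight
$\gamma s$ have order $\equiv\gamma\pmod r$. A positive integer
$\gamma$ fails to be the order of a function on $\tilde l$ exactly
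when $w_Q(-\gamma sK)\ge1+\gamma/r$. This happens for $\gamma\le k$,
by Lemma \ref{bad}. It does not happen for $\gamma>k$, by
\eqref{two}, since then $\gamma/r>1/s$. So the semigroup of orders is
$\{0,k+1,k+2,\dots\}$.

Its minimal generators $k+1,\dots,2k+1$ are less than $r$, so they are
orders of coordinates among $x_1,x_2,x_3$ in (F2). Hence $k\le2$. If
$k=2$, then $r\ge8$ is prime to $3$ and $4$ and divides
$\ord x_1+\ord x_2\le9$, which is impossible. So $k=1$.

We may assume that $x_3$ has order $e\in\{2,3\}$ and $x_1$ has order
$5-e$. Indeed, up to exchanging $x_1$ and $x_2$, the only alternative
is $\ord x_1=3$, $\ord x_2=2$, $\ord x_3>3$. Then $(r,s)=(5,3)$ and
$x_2$ has weight $1$, and we replace $x_3$ by $x_3+x_2$. In either
case $\partial\Phi/\partial x_2$ has order $5-e$. After subtracting
series in $x_1,x_3$ from $x_2$ and $x_4$, the ideal of $\tilde l$ in
$\bC^4$ is $(x_2,x_4,\varphi)$, where $\varphi(x_1,x_3)$ defines an
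ordinary cusp.

Since $x_3$ has weight $1$, we have $es\equiv1\pmod r$. Together with
$s+2\le r<2s$ this gives
\[
es=1+\epsilon r\quad\text{and}\quad s>2\epsilon,
\qquad\text{where }\epsilon=e-1.
\]

\smallskip\noindent{\bf Step 3.} \emph{The sheaf $\gr^1\cO$ has a
nonzero section $h$.}

For $i=-1$ and for $0<i<s$ we have
$\deg\gr^0(-iK)\le i\delta-1/s<0$. So, for these $i$, the sheaf
$\gr^0(-iK)$ has degree $-1$, and $\gr^1(-iK)$ is a sum of two line
bundles of degree at least $-1$. Thus the source of the multiplication
map
\[
\gr^1K\otimes\gr^0(-K)\longrightarrow\gr^1\cO
\]
has degree at least $-4$. It suffices to show that the cokernel has
length at least $3$, for then $\chi(\gr^1\cO)\ge1$.

Over $Q'$ we may take $u$ to be one of the coordinates in (F2), and
arrange that the other three vanish on the curve. The weight of $u$ is
not $1$, and $u^\epsilon$ has weight $-1$. So for each other
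coordinate $z$, the function $u^\omega z$ is invariant for some
$\omega\in\{0,1,\epsilon\}$, or for $\omega=2$ when $s=4$. In all
cases $\omega+\epsilon<s$. Two such coordinates form a basis of the
conormal module modulo torsion. The corresponding elements
$u^\omega z$ form a basis of $\gr^1\cO$, and the elements
$u^{\omega+\epsilon}z$ form a basis of $\gr^1K$. As $u^{s-\epsilon}$
generates $\gr^0(-K)$, the cokernel has length $2$ at $Q'$.

At $Q$, the sheaf $\gr^0(-K)$ is generated by $x_3$. The derivation
$\Phi_{x_2}\partial_{x_4}-\Phi_{x_4}\partial_{x_2}$ of the cover
induces an $\cO_{\tilde l}$-linear form on the conormal module. It
sends $x_4\in\gr^1\cO$ to a function of order $5-e$. That function is
not divisible by $x_3$ in $\cO_{\tilde l}$, because $5-2e=\pm1$ is not
an order. So $x_4$ is nonzero in the cokernel at $Q$.

\smallskip\noindent{\bf Step 4.} \emph{The contradiction.}

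Put $i=2s-r$, so that $0<i<i+1<s$. Consider the nonzero map
\[
\gr^1(-(i+1)K)\otimes\Omega_l\longrightarrow\gr^0(-iK),\qquad
y\otimes dt\longmapsto dh\wedge dy\wedge dt .
\]
On an index-one cover it is given by the Jacobian determinant
$\Delta=\partial(\Phi,h,y,t)/\partial(x_1,\dots,x_4)$, where $t$ is a
local parameter of $l$. The source is a sum of line bundles of degree
at least $-3$, and the target has degree $-1$. So the cokernel has
length at most $2$.

At $Q'$, the target is generated by $u^{s-1}$, and $t=u^s$. As $h$ is
invariant, (F2) shows that $d\Phi$ and $dh$ are linearly dependent at
the origin. So $u^s$ divides $\Delta$, and the cokernel is nonzero at
$Q'$.

At $Q$, the target is generated by a function of order $2$, and we
take for $t$ a monomial in $x_1,x_3$ of order $r$. Since
$\Phi,h,y\in(x_2,x_4,\varphi)$, on $\tilde l$ we have
\[
\Delta=\lambda\cdot\frac{\partial(\varphi,t)}{\partial(x_1,x_3)}
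\qquad\text{with }\lambda\in\cO_{\tilde l}.
\]
The derivation $\partial(\varphi,\cdot)/\partial(x_1,x_3)$ of an
ordinary cusp raises positive orders by exactly one. So the second
factor has order $r+1$. If $\Delta\ne0$, then
$\ord\Delta\equiv2\pmod r$, so $\ord\lambda\equiv1\pmod r$. As $1$ is
not an order, $\ord\Delta\ge2r+2$. Thus the cokernel has length at
least $2$ at $Q$, and at least $3$ in total. This is a contradiction.
\end{proof}

\section{Divisorial contractions to points}

Let $f\colon X\to W$ contract a divisor $E$ to a point $P$ of index
$n$. Write
\[
K=f^*K_W+\alpha E,\qquad\alpha=\frac an,\qquad
\zeta=\alpha E^3>0,\qquad\mu=\mult_E\mathfrak m_P.
\]
We work over a small affine neighborhood of $P$. Let $\Lambda$ be the
group of divisor classes generated by $K$ and $E$; its only relation
is $nK\sim aE$. Define the \emph{degree} of $L\in\Lambda$ by
$L\equiv-(\deg L)E$. A class of degree $x>0$ generates a subgroup of
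index $nx$.

Put $\cQ_L=\cO_X(L)/\cO_X(L-E)$ and
\[
d(L)=\chi(\cQ_L),\qquad\psi(L)=d(L)-d(L+K).
\]
If $\deg L\ge-\alpha$, then $d(L)=\dim f_*\cO_X(L)/f_*\cO_X(L-E)$ by
(F4). This is positive exactly when some member of $|L|$ does not
contain $E$. If $\deg L\le0$, such a member must be disjoint from $E$,
so it exists only for $L\sim0$. It follows that $\psi(0)=1$, that
$\psi(T)=0$ for every nonzero torsion class $T$, and that
$d(L)\ge\psi(L)$ when $\deg L\ge0$.

On a terminal compactification of $X$, Reid's formula \cite[10.2]{Re}
gives
\[
\chi(\cO(L+K))-\chi(\cO(L))=\tfrac12K\cdot L^2+
\sum_jB_j(t_j(L))+\text{constant}.
\]
Here each non-Gorenstein point contributes finitely many surjections
$t_j$ from its local class group to groups $\bZ/r_j$, at least one of
which is bijective. Also $B_j(t)=|t|(r_j-|t|)/2r_j$, where $|t|$ is
the distance from $t$ to $r_j\bZ$. Changing the sign of $t_j$, we may
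assume that $v_j=t_j(-E)$ lies in $[0,r_j/2]$. Let $J$ be the list of
pairs $(r_j,v_j)$ with $v_j\ne0$. Writing $t_j=t_j(L)$, we get
\begin{equation}\label{RR}
\psi(L)=(\deg L+\tfrac12)\zeta+
\sum_J\bigl(B_j(t_j+v_j)-B_j(t_j)\bigr).
\end{equation}
The equation $\psi(0)=1$ reads
\begin{equation}\label{zeta}
\zeta=2-\sum_Jv_j(1-v_j/r_j).
\end{equation}
The identity $2B(t)+2B(v)-B(t+v)-B(t-v)=\min(|t|,|v|)$ gives
\begin{equation}\label{min}
\psi(L)+\psi(-L)=2-\sum_J\min(v_j,|t_j|).
\end{equation}

As $B_j$ is even and subadditive, \eqref{RR} and \eqref{zeta} give
$\psi(L)\ge(\deg L+1)\zeta-1$. So the integer $\psi(L)$ is nonnegative
when $\deg L\ge0$. This has two consequences. First,
$d(-K)\ge d(0)=1$, so \emph{some $S\in|-K|$ does not contain $E$}.
Since $nS\sim-aE$, we get $\mu\le a$. Second, since $\psi(E)=-1$ by
\eqref{RR}, formula \eqref{min} yields
\begin{equation}\label{three}
\psi(-E)=3-\sum_Jv_j\ge0 .
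\end{equation}

For the rest of this section, \emph{the discrepancy of $f$ is not
minimal}; in particular $a\ge2$. Let $Q$ be a point of highest index
$r$ on $E$.

\begin{prop}\label{num}
The following hold.
\begin{enumerate}
\item We have $r>n$, and $E$ is Cartier outside at most two points.
\item The classes in $\Lambda$ that are Cartier at $Q$ are the
multiples of a single class $A$, of degree $r/n$.
\item We have $\mu\le2$ and $\mu<r/n$.
\item There is an effective divisor $D\not\supset E$ whose class lies
in $\Lambda\setminus\bZ K$ and has degree less than $r/n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $G$ be a valuation centered at $P$ with minimal discrepancy, given
by (F3) or by the ordinary blowup. Its discrepancies over $W$ and $X$
satisfy
\[
a(G,W)=a(G,X)+\alpha\mult_GE,
\]
and both terms on the right are positive. So $0<\mult_GE<1$, and the
center of $G$ on $X$ is a non-Gorenstein point $Q_0$. If $P$ is
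singular, then $a(G,X)<1/n$ and $\mult_GE<1/a$. So at $Q_0$ the index
of $K$ exceeds $n$, and the index of $E$ exceeds $a$. In all cases
$r>n$. Since $nK\sim aE$, the divisor $E$ is not Cartier at $Q$.

The classes that are Cartier at $Q$ form a subgroup of index $r$, so
(2) says that this subgroup is torsion-free. Thus for (2) we must show
that $T=(nK-aE)/p$ is not Cartier at $Q$, for each prime $p$ dividing
both $a$ and $n$. By \eqref{min}, such a class satisfies
\begin{equation}\label{tors}
\sum_J\min(v_j,|t_j(T)|)=2.
\end{equation}

\smallskip\noindent{\bf Case I.} $\sum v_j\le2$.

Then (1) is clear. By \eqref{tors}, $t_j(T)\ne0$ for every member of
$J$, which gives (2). By \eqref{three}, $d(-E)>0$. So $\mu=1$, and we
can take $D\sim-E$.

\smallskip\noindent{\bf Case II.} $\sum v_j=3$.

Now $\zeta=\sum v_j^2/r_j-1>0$. The solutions are listed in Table A.
There $N=R\zeta$, where $R$ is the Cartier index of $E$, that is, the
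least common denominator of the $v_j/r_j$.

\medskip
\centerline{\textbf{Table A.}}
\[
\begin{array}{|l|c||l|c|}
\hline
J&N&J&N\\ \hline
(6,3)\text{ or }(8,3)&1&(5,2),(2,1)&3\\
(7,3)&2&(5,2),(3,1)&2\\
(4,2),(s,1)&2/\gcd(2,s)&(5,2),(4,1)&1\\
(2,1),(2,1),(s,1)&2/\gcd(2,s)&(6,2),(2,1)&1\\
(2,1),(3,1),(s,1),\ 3\le s\le5&1&(7,2),(2,1)&1\\ \hline
\end{array}
\]
The Cartier divisor $RE$ can be moved off the singular points. Hence
$N/\alpha=RE^3$ and $N\alpha=RE\cdot K^2$ are integers.

Suppose that $(a,n)=1$. Then $an$ divides $N$, so $n=1$ and $a=N$.
Moreover $a$ is prime to every $r_j$, because $K\sim aE$. This leaves
the first three rows of Table B below.

Suppose instead that a prime $p$ divides $a$ and $n$. The class $T$ is
the pullback of $\frac npK_W$, and $a(G,W)=1/n$. So
$\mult_GT\equiv-1/p$ modulo $\bZ$, and $T$ has order $p$ at $Q_0$.
Thus $Q_0$ gives a member $(r_0,v_0)$ of $J$ such that $p\mid r_0$ and
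the denominator of $v_0/r_0$ exceeds $a\ge p$. In particular $r_0$ is
composite, and $|t_0(T)|\ge r_0/p\ge2$.
\begin{itemize}
\item If $v_0=3$, then $r_0=8$ and $|t_0(T)|=4$, contradicting
\eqref{tors}.
\item If $v_0=1$, then by \eqref{tors} another member has
$\min(v_1,|t_1(T)|)=1$. So $p\mid r_1$, and either $v_1=1$ or $r_1=p$.
By Table A, the indices in $J$ are $(2,2,s)$ with $s$ even, or
$(2,3,4)$, and $r_1=2$. Then $N=1$, so $a=n$ and $T$ is a multiple of
$K-E$. But $t_1(K-E)=0$, a contradiction.
\item If $v_0=2$, then $r_0=6$, so $a=2$. Also $N=1$, so $n=2$. This
is the last row of Table B. Here $Q=Q_0$, which proves (2), and
$T=K-E$ has $(t_j)=(3,0)$.
\end{itemize}

\medskip
\centerline{\textbf{Table B.}}
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|l|c|c|c|c|}
\hline
(n,a)&J&\zeta&r/n&D&\psi(D)\text{ by \eqref{RR}}\\ \hline
(1,2)&(7,3)&2/7&7&-3E&1+0\\
(1,2)&(5,2),(3,1)&2/15&5&-3E&\frac7{15}+\frac15+\frac13\\
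(1,3)&(5,2),(2,1)&3/10&5&-2E&\frac34+0+\frac14\\
(2,2)&(6,2),(2,1)&1/6&3&-K-E&\frac5{12}+\frac13+\frac14\\ \hline
\end{array}
\]
In each row (1) holds, and $\psi(D)=1$ gives (4). Finally $\mu\le2$:
this follows from $\mu\le a$ when $a=2$, and from $d(-2E)>0$ when
$a=3$. This proves (3).
\end{proof}

\begin{lem}\label{onS}
Let $l\subset S\cap E$ be an irreducible curve. If $L\in\Lambda$
satisfies $\deg L\ge-\min(1,\alpha)$ and $L\not\sim E$, then
$H^1(\gr^0L)=0$. In particular $l\cong\bP^1$. If $Q\in l$, then $l$
carries at most one other non-Gorenstein point.
\end{lem}

\begin{proof}
The sheaf $\gr^0L$ is a quotient of $\cO_X(L)/\cO_X(L-S)$, whose
support has fibers of dimension at most one over $W$. As
$R^1f_*\cO_X(L)=0$, it suffices to show that $R^2f_*\cO_X(K+L)=0$.

For $\deg L\ge0$ this is (F4). For $\deg L<0$, (F4) identifies this
group with $H^2(\cQ_{K+L})$. By (F1) we have
$\mathcal Ext^1(\cQ_{K+L},\omega_X)=\cQ_{E-L}$, so the group is Serre
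dual to $H^0(\cQ_{E-L})$. Since $R^1f_*\cO_X(-L)=0$, a nonzero section
would lift to a member of $|E-L|$ not containing $E$. There is no such
member, as $\deg(E-L)\le0$ and $E-L\not\sim0$.

Now let $Q\in l$. If $n=1$, then $E$ is non-Cartier at every
non-Gorenstein point of $l$, and Proposition \ref{num}(1) applies. If
$\alpha<1$, then \eqref{van} holds for $\pm K$, and we are done again.

In the remaining case put $L_1=K-\lfloor\alpha\rfloor E$ and
$L_2=L_1-E$. Their degrees lie in $[-1,1]$, and they are not multiples
of $E$ because $n\ge2$. So \eqref{van} holds for $\pm L_1$ and
$\pm L_2$. By Proposition \ref{num}(1) and (2), none of $L_1,L_2,E$ is
Cartier at $Q$. Suppose that $l$ has two more non-Gorenstein points.
Each $L_i$ is Cartier at one of them. They are not both Cartier at the
same one, since they generate $\Lambda$. Then $E=L_1-L_2$ is
non-Cartier at all three points, contradicting Proposition
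\ref{num}(1).
\end{proof}

Put $\sigma(f)=2a/\mu$, which is a positive integer by Proposition
\ref{num}(3). For a contraction with minimal discrepancy put
$\sigma=0$.

\begin{prop}\label{point}
Every $w$-morphism over $Q$ satisfies the hypotheses of Lemma
\ref{game}, and in the resulting diagram $\sigma(f^\sharp)<\sigma(f)$.
\end{prop}

\begin{proof}
Suppose that $-K_Y$ is not nef over $W$. Then $K_Y\cdot l_Y>0$ for
some curve $l\subset E$ through $Q$. By \eqref{class},
$-K_Y\sim S_Y+cF$ with $c\ge0$, so $l\subset S$. By Lemma \ref{onS},
we may apply Lemma \ref{bad}. It gives $m>r/2$ with
$w_Q(-mK)\ge1+m\delta$. The class $L=-mK-A$ has degree $(ma-r)/n$,
which is positive because $a\ge2$. As $A$ is Cartier at $Q$, Lemma
\ref{onS} and \eqref{van} give
\[
1+m\delta\le w_Q(L)\le1+L\cdot l=1+m\delta-A\cdot l .
\]
This is absurd, since $A\cdot l>0$. So $-K_Y$ is nef over $W$.

Next let $D\not\supset E$ be any effective divisor with class in
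$\Lambda$ and degree $x<r/n$, and put $i=r\mult_FD$. By \eqref{class},
$D+iK$ is Cartier at $Q$, so it is a multiple of $A$. Its degree
$x-i\alpha$ is less than $\deg A$. Therefore
\begin{equation}\label{key}
i\alpha\ge x,\qquad\text{with equality only if }D\sim-iK.
\end{equation}

For the divisor of Proposition \ref{num}(4) the inequality is strict,
and
\[
-xK_Y\equiv\alpha D_Y+\frac{i\alpha-x}rF .
\]
A $K_Y$-trivial curve over $P$ lies in $E_Y$ and meets $F$ positively.
So it lies in $D_Y\cap E_Y$, and there are only finitely many such
curves. Thus Lemma \ref{game} applies.

Put $q=r\mult_FE$. The discrepancy of $f^\sharp$ is
$b/n=(1+\alpha q)/r$. The classes $rK$ and $qK+E$ generate the classes
that are Cartier at $Q$, and they have degrees $-ar/n$ and $-br/n$. So
$(a,b)=1$ by Proposition \ref{num}(2).

Finally take for $D$ the proper transform of a general hyperplane
section through $P$. Then $D\sim-\mu E$, and
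$\mu^\sharp=\mult_F\mathfrak m_P$ equals $(\mu q+i)/r$. By Proposition
\ref{num}(3) and \eqref{key},
\[
a\mu^\sharp-b\mu=\frac nr(i\alpha-\mu)\ge0 .
\]
If $f^\sharp$ has minimal discrepancy, or if this inequality is
strict, we are done. Otherwise $\mu E\sim iK$, so $a$ divides $\mu$.
Then $a=\mu=2$ and $b=\mu^\sharp$. Proposition \ref{num}(3) for
$f^\sharp$ now gives $b=2$, contradicting $(a,b)=1$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}
We prove the following statement by induction on $d\ge0$.
\begin{quote}
Let $\gdep(X)\le d$. Then every flip $X\dashrightarrow X^+$ is
factorizable, with $\gdep(X^+)\le d$, and every divisorial contraction
$X\to W$ is factorizable, with $\gdep(W)\le d+1$.
\end{quote}
Let $f\colon X\to W$ be the extremal contraction in question.

{\bf 1.} If $f$ is a contraction to a point with minimal discrepancy,
or a blow-down to a smooth curve in the smooth locus, the statement is
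clear. In all other cases the exceptional locus contains a singular
point of $X$, by (F5) and Proposition \ref{num}(1). In particular the
statement holds for $d=0$.

{\bf 2.} In those other cases, choose such a singular point $Q$ of
highest index, and a $w$-morphism $Y\to X$ over $Q$ with
$\gdep(Y)\le d-1$. Proposition \ref{curve} or \ref{point} gives a
diagram $(\ddagger)$. Flops preserve $\gdep$, so the induction
hypothesis applies in turn to each flip in $Y\dashrightarrow Y^\sharp$,
and then to $g^\sharp$. Hence
\[
X\dashrightarrow X^\sharp\text{ is factorizable}\qquad\text{and}\qquad
\gdep(X^\sharp)\le d .
\]
If $f$ is small, then $X^\sharp=X^+$ and we are done. If $f$ is
divisorial, it remains to prove the statement for $f^\sharp$, which is
a contraction to a point.

{\bf 3.} If $f$ contracts a divisor to a point, then
$\sigma(f^\sharp)<\sigma(f)$. So the statement for contractions to
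points follows by induction on $\sigma$, with $d$ fixed. By Step 2 it
then holds for contractions to curves as well. This completes the
induction on $d$.

{\bf 4.} It remains to see that $\gdep(X)$ is always finite. Run the
minimal model program over $X$ on a resolution of $X$. It ends with
$X$, because $X$ is terminal and $\bQ$-factorial. The resolution has
$\gdep=0$, and by the statement just proved each step raises $\gdep$
by at most one.
\end{proof}

\begin{rem}
Step 4 also reproves the theorem of \cite{Res} that terminal threefold
singularities can be resolved by divisorial contractions with minimal
discrepancy, though without the explicit weights found there. The
existence of $w$-morphisms was not assumed anywhere.
\end{rem}

\end{document}
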